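\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{thm}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fj{\mathfrak j}
\def\fq{\mathfrak q}
\def\fw{\mathfrak w}
\def\fA{\mathfrak A}
\def\Rt{\widetilde R}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\syz{\Omega}

\begin{document}
\title{Jacobian ideals linked to the maximal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martsinkovsky conjectured that an isolated hypersurface singularity is quasi-homogeneous exactly when its Tjurina algebra and its residue field have isomorphic high syzygies. We prove the linkage form of this statement in every dimension: over the complex numbers, the singularity is quasi-homogeneous if and only if its Jacobian ideal is in the linkage class of the maximal ideal. More generally, we determine all ideals of this linkage class which contain the Jacobian ideal. Their quotients are Milnor algebras of quasi-homogeneous sections of the singularity. The proof deforms a chain of links to obtain an implicit Euler equation, and recovers the Tjurina number from its linear part. Linkage is a stronger hypothesis than an isomorphism of syzygies, and the conjecture in its original form is not settled here.
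\end{abstract}
\maketitle

\section{Introduction}

Let $k=\mathbb C$, let $S=k[[x_1,\dots,x_n]]$ with $n\ge 2$, and let $(R,\m,k)$ be an isolated hypersurface singularity $R=S/(f)$. We write $J(f)$ for the ideal of $S$ generated by the partial derivatives of $f$. Then $\fj=J(f)R$ is the Jacobian ideal of $R$, and $R/\fj$ is the Tjurina algebra. Recall that $f$ is called quasi-homogeneous if it is a weighted homogeneous polynomial, with positive weights, in some system of coordinates. By a theorem of K.~Saito \cite{saito}, this happens precisely when $f\in J(f)$. The search for other criteria is still active; see \cite{hns} for Jacobian syzygies and \cite{lz} for logarithmic vector fields.

Martsinkovsky proposed that quasi-homogeneity should also be visible far out in free resolutions. In \cite{mar91} he conjectured that an isolated Cohen--Macaulay singularity of dimension at least two is graded if and only if $k$ and the transpose of the module of K\"ahler differentials have isomorphic high syzygies. For a hypersurface this transpose is $R/\fj$, and he proved that the isomorphism exists when $f$ is quasi-homogeneous; see \cite{hm} for complete intersections. The difficult direction is the converse, where a grading has to be produced from an isomorphism that need not respect any multiplication. In dimension two, where the problem is phrased in terms of the Auslander module, the converse was proved for the surfaces $x_3^a+g(x_1,x_2)$ in \cite{mar90}, and for minimally elliptic singularities and a class of rational singularities in \cite{behnke}. Hypersurfaces in three variables were studied further in \cite{yk}. A related criterion, using Auslander's $\delta$-invariant, is the subject of \cite{mar95}.

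The classical source of such isomorphisms between cyclic modules is linkage. If an ideal $\fa$ is joined to $\m$ by a chain of links, then $R/\fa$ and $k$ have the same high syzygies up to a shift, see \ref{link}. Our first main result says that an isomorphism of this origin does force a grading, in any number of variables, and that in the quasi-homogeneous case such a chain always exists.

\begin{thm}[Theorem \ref{qh}]\label{thm1}
The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $f$ is quasi-homogeneous.
\item The Jacobian ideal $\fj$ is in the linkage class of $\m$.
\item The ideals $\fj$ and $\m$ are joined by a chain of at most $n$ links.
\end{enumerate}
\end{thm}

The implication $(1)\implies(3)$ sharpens the theorem of \cite{mar91}. The main point is $(2)\implies(1)$, where nothing is assumed about the length of the chain or about the intermediate ideals. We stress that this falls short of the full conjecture for hypersurfaces, since we do not show that an isomorphism of syzygies yields a chain of links.

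Theorem \ref{thm1} is a special case of a classification. In the statement below we allow $r=0$, in which case $g=0$ and $\fa=\m$.

\begin{thm}[Theorem \ref{class}]\label{thm2}
Let $\fa$ be an ideal of $R$ with $\fj\subseteq\fa\subseteq\m$. Then the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\fa$ is in the linkage class of $\m$.
\item There are coordinates $w_1,\dots,w_r,y_1,\dots,y_{n-r}$ of $S$ such that $g=f(w,0)$ belongs to $J(g)$ and
\[
\fa=\Big(\frac{\partial g}{\partial w_1},\dots,\frac{\partial g}{\partial w_r},\,y_1,\dots,y_{n-r}\Big)R.
\]
\item The ideals $\fa$ and $\m$ are joined by a chain of at most $n$ links.
\end{enumerate}
\end{thm}

The proof starts from the remark that $R/\fa$ is a module over every hypersurface $f-\sum s_i\,\partial f/\partial x_i$. Carrying this deformation along a chain of links deforms the residue field. The outcome is a vector of power series $X(s)$ with
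\[
f(X(s))=\sum_{i=1}^n s_i\frac{\partial f}{\partial x_i}(X(s)).
\]
If the linear part $H$ of $X$ is invertible, then this is an Euler equation for $f$. In general $H$ is singular, and we get an Euler equation only for the restriction $g$ of $f$ to a smooth formal subscheme. We then show, by two independent computations, that both the length of $R/\fa$ and the Milnor number of $g$ equal $|\det(1-H)|$.

The paper is arranged as follows. Section 2 fixes notation and recalls what we need about linkage. In Section 3 we deform a chain of links and compute the length of $R/\fa$. Section 4 studies the displayed equation. Section 5 proves Theorems \ref{thm1} and \ref{thm2}, and Section 6 lists some consequences.

\section{Preliminaries}

Throughout, $k=\mathbb C$, $n\ge2$, and $\n$ is the maximal ideal of $S=k[[x_1,\dots,x_n]]$. We write $\partial_i=\partial/\partial x_i$. We fix $f\in\n^2$ such that $J(f)$ is $\n$-primary. Thus $R=S/(f)$ is a reduced Gorenstein local ring of dimension $n-1$. Length is denoted by $\ell(-)$, the $i$-th syzygy in a minimal free resolution by $\syz^i_R(-)$, and the transpose of a matrix $A$ by $A^{\mathsf T}$. For $g\in k[[w_1,\dots,w_r]]$ we put $\mu(g)=\ell(k[[w]]/J(g))$. When $r=0$, this means $J(g)=0$ and $\mu(g)=1$.

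\begin{chunk}\label{saito}
We use Saito's theorem \cite{saito} in the following form. Let $r\geq 1$, and let $g\in(w)^2\subseteq k[[w_1,\dots,w_r]]$ with $\mu(g)<\infty$. Then $g$ is quasi-homogeneous if and only if $g\in J(g)$. In that case there are coordinates in which $g=\sum a_iw_i\,\partial g/\partial w_i$ with all $a_i$ positive rational numbers.
\end{chunk}

The next lemma is known (see for instance \cite{hns}); the proof is short.

\begin{lem}\label{ngen}
If the ideal $I=(f)+J(f)$ of $S$ is generated by $n$ elements, then $f$ is quasi-homogeneous.
\end{lem}

\begin{proof}
There is a relation $c_0f+\sum_{i=1}^nc_i\partial_if=0$ in which some coefficient is a unit. The derivation $\delta=\sum_{i\ge1} c_i\partial_i$ satisfies $\delta f=-c_0f$ and
\[
\delta(\partial_jf)=\partial_j(\delta f)-\sum_{i\geq 1}(\partial_jc_i)\partial_if\in I,
\]
so $\delta I\subseteq I$. Suppose $c_i$ is a unit for some $i\ge1$, and let $a\ge1$ be least with $x_i^a\in I$. Then $\delta(x_i^a)=ac_ix_i^{a-1}\in I$, a contradiction. Hence $c_0$ is a unit, and \ref{saito} applies.
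\end{proof}

\begin{chunk}\label{link}
Two $\m$-primary ideals $\fa,\fb$ of $R$ are \emph{directly linked} if there is a system of parameters $y=y_1,\dots,y_{n-1}$ of $R$ in $\fa\cap\fb$ with $(y):\fa=\fb$ and $(y):\fb=\fa$. The classes of the equivalence relation generated by direct links are the \emph{linkage classes} \cite{ps}. All links in this paper are taken in $R$, not in $S$.

As $R/(y)$ is Artinian and Gorenstein, a direct link gives exact sequences
\begin{gather*}
0\to\Hom_k(R/\fb,k)\to R/(y)\to R/\fa\to0,\\
0\to\Hom_k(R/\fa,k)\to R/(y)\to R/\fb\to0 .
\end{gather*}
In particular $\ell(R/\fa)+\ell(R/\fb)=\ell(R/(y))$. The middle term has finite projective dimension. So if $\fa$ is joined to $\m$ by $\nu$ links, then using the two sequences alternately we get $\syz_R^{i+\varepsilon}(R/\fa)\cong\syz_R^ik$ for $i\gg0$, where $\varepsilon\in\{0,1\}$ is the parity of $\nu$.
\end{chunk}

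We now introduce the deformation of $R$ on which everything rests.

\begin{dfn}\label{family}
Put
\[
\Lambda=k[[s_1,\dots,s_n]],\qquad F=f-\sum_{i=1}^ns_i\partial_if\in S[[s]],\qquad \Rt=S[[s]]/(F).
\]
Thus $\Rt/(s)=R$. A \emph{family} is an $\Rt$-module $N$ which is free of finite rank over $\Lambda$. Its dual $N^\vee=\Hom_\Lambda(N,\Lambda)$ is again a family. A \emph{lifting} of an $\m$-primary ideal $\fa$ of $R$ is an ideal $\tilde\fa$ of $\Rt$ with image $\fa$ in $R$ such that $\Rt/\tilde\fa$ is a family.
\end{dfn}

That deformations can be carried across a link is classical, see \cite{ps, buch}. We prove the case that we use.

\begin{lem}\label{lift}
Let $\fa$ and $\fb$ be directly linked by $y$, and let $\tilde\fa$ be a lifting of $\fa$. Choose preimages $\tilde y_1,\dots,\tilde y_{n-1}\in\tilde\fa$ of $y_1,\dots,y_{n-1}$, and put $B=\Rt/(\tilde y)$ and $\tilde\fb=(\tilde y):\tilde\fa$. Then the following hold:
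\begin{enumerate}[\rm(1)]
\item $B$ is a family, and it has finite projective dimension over $\Rt$.
\item $\tilde\fb$ is a lifting of $\fb$.
\item With $N=\Rt/\tilde\fa$ and $N'=\Rt/\tilde\fb$, there are exact sequences of $\Rt$-modules
\[
0\to N^\vee\to B\to N'\to0,\qquad 0\to N'^\vee\to B\to N\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $\tilde y,s$ is a system of parameters of the complete Cohen--Macaulay ring $\Rt$, hence a regular sequence. This gives (1). The module $B^\vee/(s)B^\vee\cong\Hom_k(R/(y),k)$ is cyclic, since $R/(y)$ is Gorenstein. By Nakayama's lemma $B^\vee$ is cyclic, and a comparison of ranks shows $B^\vee\cong B$. Therefore $(-)^\vee\cong\Hom_B(-,B)$ on $B$-modules.

The sequence $0\to\tilde\fa B\to B\to N\to0$ splits over $\Lambda$, so it has an exact dual
\[
0\to N^\vee\to B\to(\tilde\fa B)^\vee\to0.
\]
Here the image of $N^\vee$ is $(0:_B\tilde\fa)=\tilde\fb B$. Hence $N'\cong(\tilde\fa B)^\vee$ is free over $\Lambda$, of rank $\ell(R/(y))-\ell(R/\fa)=\ell(R/\fb)$. The image of $\tilde\fb$ in $R$ is contained in $(y):\fa=\fb$ and has the same colength, so it equals $\fb$. This proves (2) and gives the first sequence in (3). The second is its dual.
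\end{proof}

Finally, we need a local form of the Milnor--Orlik formula \cite{mo}. In what follows, $w$, $q$ and $v$ are regarded as column vectors.

\begin{lem}\label{mu}
Let $q_1,\dots,q_r$ be a system of parameters of $\mathcal O=k[[w_1,\dots,w_r]]$, and let $D=\sum v_j\,\partial/\partial w_j$. Assume that $v=Aw$ and $Dq=Mq$ for square matrices $A,M$ over $\mathcal O$. Then
\[
\ell(\mathcal O/(q))\,\det A(0)=\det M(0).
\]
\end{lem}

\begin{proof}
Write $q=Cw$, and let $\mathcal J=(\partial q_i/\partial w_j)$. By \cite{ss}, the class of $\det C$ generates the socle of $\mathcal O/(q)$, and
\[
\det\mathcal J\equiv\ell(\mathcal O/(q))\det C\pmod{(q)}.
\]

We claim that if $P,Q$ are square matrices with $Pw=Qw$, then $\det P-\det Q$ lies in the ideal generated by the entries of $Pw$. The rows of $P-Q$ are combinations of the Koszul relations $w_ae_b-w_be_a$. Changing one row at a time, it suffices to see that $(w_ae_b-w_be_a)\wedge P_2\wedge\dots\wedge P_r$ has its coefficient in $(P_2w,\dots,P_rw)$ for any rows $P_2,\dots,P_r$. This follows by applying the Koszul differential of $w$ to
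\[
e_a\wedge e_b\wedge P_2\wedge\dots\wedge P_r\in\textstyle\bigwedge^{r+1}\mathcal O^r=0.
\]

Now $\mathcal JAw=Dq=MCw$, and the entries of this vector lie in $(q)$. So $\det\mathcal J\det A\equiv\det M\det C$ modulo $(q)$. Both sides are scalar multiples of the non-zero class of $\det C$, and comparing the scalars gives the formula.
\end{proof}

\section{Deforming a chain of links}

In this section we attach a number to a family, and show that it changes sign under a link. The number is an instance of the trace of differential forms, as developed in \cite{ang, lip}. The corresponding trace of $1$-forms was recently applied to Milnor algebras by Zhang \cite{zhang}. We need very little of this theory, and prove it directly.

\begin{chunk}\label{theta}
Let $K$ be a commutative $\mathbb Q$-algebra with derivations $\delta_1,\dots,\delta_n$, acting on matrices entrywise. For square matrices $Z_1,\dots,Z_n$ of the same size over $K$, put
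\[
\Theta(Z)=\frac1{n!}\sum_{\rho,\pi\in\mathfrak S_n}\sgn(\rho)\sgn(\pi)\,
\tr\big((\delta_{\pi(1)}Z_{\rho(1)})\cdots(\delta_{\pi(n)}Z_{\rho(n)})\big).
\]
We record three properties.
\begin{enumerate}[\rm(a)]
\item For matrices of size one, $\Theta(Z)=\det(\delta_jZ_i)$.
\item If the $Z_i$ are block upper triangular of the same shape, then $\Theta(Z)$ is the sum of the values of $\Theta$ on the diagonal blocks.
\item $\Theta(Z_1^{\mathsf T},\dots,Z_n^{\mathsf T})=\Theta(Z)$.
\end{enumerate}
The first two are clear. For the third, transposition reverses the order of the factors. This composes $\rho$ and $\pi$ with the same permutation, so the product of their signs is unchanged.
\end{chunk}

\begin{lem}\label{diag}
In \ref{theta}, assume that $Z_i=PE_iP^{-1}$ for an invertible matrix $P$ and diagonal matrices $E_i$. Let $\lambda_i^{(a)}$ be the $a$-th diagonal entry of $E_i$. Then
\[
\Theta(Z)=\sum_a\det\big(\delta_j\lambda_i^{(a)}\big)_{i,j}.
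\]
\end{lem}

\begin{proof}
With $A_j=P^{-1}\delta_jP$ we have $P^{-1}(\delta_jZ_i)P=\delta_jE_i+A_jE_i-E_iA_j$. The $(a,b)$ entry of this matrix is $\delta_j\lambda_i^{(a)}$ if $a=b$, and $(A_j)_{ab}(\lambda_i^{(b)}-\lambda_i^{(a)})$ otherwise. Expand the traces in $\Theta(Z)$ as sums over sequences of indices $a_0,a_1,\dots,a_n$ with $a_n=a_0$.

Fix such a sequence, and fix $\pi$. Write $\lambda^{(a)}=(\lambda_1^{(a)},\dots,\lambda_n^{(a)})$. The sum over $\rho$ is then a determinant. Its $l$-th row is $\delta_{\pi(l)}\lambda^{(a_l)}$ if $a_{l-1}=a_l$, and is a scalar multiple of $\lambda^{(a_l)}-\lambda^{(a_{l-1})}$ otherwise. Once the scalars are pulled out, the rows of the second kind add up to zero, because $a_n=a_0$. So the determinant vanishes unless the sequence is constant. The constant sequences give the stated sum by \ref{theta}(a).
\end{proof}

\begin{dfn}
Let $N$ be a family with a $\Lambda$-basis $\mathbf e$, and let $Z_i$ be the matrix of multiplication by $x_i-s_i$ in this basis. We define $c(N,\mathbf e)\in k$ to be the constant term of $\Theta(Z)\in\Lambda$, formed with the derivations $\delta_j=\partial/\partial s_j$.
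\end{dfn}

Note that $c(N,\mathbf e)$ depends only on the matrices $Z_i$ modulo $(s)^2$. The choice of the elements $x_i-s_i$ is explained by the next lemma.

\begin{lem}\label{vanish}
Let $\tilde y_1,\dots,\tilde y_{n-1}\in\Rt$ map to a system of parameters of $R$, and let $B=\Rt/(\tilde y)$. Then $c(B,\mathbf e)=0$ for every $\Lambda$-basis $\mathbf e$ of $B$.
\end{lem}

\begin{proof}
Put $z_i=x_i-s_i$, so that $S[[s]]=k[[z,s]]$. Taylor's formula gives
\[
f(z)\equiv F\pmod{(s)^2}.
\]
Let $C=k[[z,s]]/(f(z))$. This ring is isomorphic to $R[[s]]$, so it is reduced and Cohen--Macaulay of dimension $2n-1$. Lift each $\tilde y_j$ to $S[[s]]$, and let $t_j$ be the image of the lift in $C$. Then
\[
C/\big((s)^2+(t)\big)=B/(s)^2B.
\]
In particular $s,t$ is a system of parameters of $C$, and $C$ is finite and free over the power series ring $\Lambda'=k[[s,t]]$. By Nakayama's lemma, the image of $\mathbf e$ in $B/(s)^2B$ lifts to a $\Lambda'$-basis $\mathbf e'$ of $C$. Let $Z_i'$ be the matrix of multiplication by $z_i$ in this basis. Then $c(B,\mathbf e)$ is the constant term of $\Theta(Z')\in\Lambda'$, formed with $\delta_j=\partial/\partial s_j$. We show that $\Theta(Z')=0$.

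Let $K$ be an algebraic closure of the fraction field of $\Lambda'$, and extend the $\delta_j$ to $K$. Since $C$ is reduced and the characteristic is zero, $C\otimes_{\Lambda'}K$ is a product of copies of $K$. So the $Z_i'$ are simultaneously diagonalizable over $K$, and their joint eigenvalues are the vectors $(\varphi(z_1),\dots,\varphi(z_n))$, where $\varphi:C\to K$ runs over the $\Lambda'$-algebra maps. By Lemma \ref{diag} it is enough to prove $\det(\delta_j\varphi(z_i))=0$ for each $\varphi$.

Regard $K$ as a $C$-module through $\varphi$. The $k$-derivation $\delta_j\varphi:C\to K$ takes values in a finitely generated $C$-submodule, namely the one generated by $1$ and the images of $\mathbf e'$ under $\delta_j\varphi$. By Krull's intersection theorem it therefore obeys the chain rule for power series. Applying it to $f(z)=0$ we get
\[
\sum_{i=1}^n\varphi\big((\partial_if)(z)\big)\,\delta_j\varphi(z_i)=0\qquad(1\le j\le n).
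\]
The ring $\varphi(C)$ is a finite extension of $\Lambda'$, so it has dimension $2n-1$. The quotient of $C$ by the elements $(\partial_if)(z)$ has dimension $n<2n-1$. Hence the coefficients $\varphi((\partial_if)(z))$ are not all zero, and the determinant vanishes.
\end{proof}

\begin{dfn}\label{section}
An \emph{Euler section} of $f$ is a vector $X=(X_1,\dots,X_n)$ with entries in $(s)\Lambda$ such that $F(X(s),s)=0$, that is,
\begin{equation}\label{euler}
f(X)=\sum_{i=1}^ns_i\,(\partial_if)(X).
\end{equation}
Its \emph{linear part} is the matrix $H=\big((\partial X_i/\partial s_j)(0)\big)$. We also put
\[
p_i=(\partial_iF)(X(s),s)=(\partial_if)(X)-\sum_{l=1}^ns_l\,(\partial_l\partial_if)(X)\in(s)\Lambda .
\]
\end{dfn}

Here is the main result of this section.

\begin{prop}\label{chain}
Let $\fa$ be an ideal with $\fj\subseteq\fa\subseteq\m$, and let $\fA$ be its preimage in $S$. If $\fa$ is joined to $\m$ by a chain of $\nu$ links, then $f$ has an Euler section $X$ for which the following hold:
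\begin{enumerate}[\rm(1)]
\item $\ell(R/\fa)=(-1)^\nu\det(1-H)$.
\item $a(X)\in(p_1,\dots,p_n)\Lambda$ for every $a\in\fA$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fa=\fa_0,\fa_1,\dots,\fa_\nu=\m$ be the chain. Since $\fA$ contains $f$ and $J(f)$, we have $F\in\fA S[[s]]$. So $\tilde\fa_0=\fA\Rt$ is a lifting of $\fa_0$, with quotient $N_0=(R/\fa)\otimes_k\Lambda$. Lemma \ref{lift} produces, one after another, liftings $\tilde\fa_j$ of the $\fa_j$, with quotients $N_j$ and exact sequences
\begin{equation}\label{seqs}
0\to N_j^\vee\to B_j\to N_{j+1}\to0,\qquad 0\to N_{j+1}^\vee\to B_j\to N_j\to0.
\end{equation}
The ring $N_\nu$ is free of rank one over $\Lambda$, hence equal to $\Lambda$. Let $X_i\in(s)\Lambda$ be the image of $x_i$ in it. As $F$ maps to zero, $X$ is an Euler section.

(1) Choose a $\Lambda$-basis $\mathbf e_j$ of each $N_j$, taking for $\mathbf e_0$ a $k$-basis of $R/\fa$. By the first sequence in \eqref{seqs}, the dual basis of $\mathbf e_j$ together with a lift of $\mathbf e_{j+1}$ is a basis of $B_j$. Now \ref{theta}(b), \ref{theta}(c) and Lemma \ref{vanish} give
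\begin{equation}\label{sign}
c(N_j,\mathbf e_j)+c(N_{j+1},\mathbf e_{j+1})=0.
\end{equation}
On $N_0$ the $x_i$ act by constant matrices, so $\partial Z_i/\partial s_j$ is minus the identity for $i=j$, and zero otherwise. Hence $c(N_0,\mathbf e_0)=(-1)^n\ell(R/\fa)$. On $N_\nu$ we have $Z_i=X_i-s_i$, so $c(N_\nu,\mathbf e_\nu)=\det(H-1)$ by \ref{theta}(a). With \eqref{sign}, this proves (1).

(2) Put $u_i=x_i-X_i$. This is a regular sequence in $S[[s]]$, and $N_\nu=S[[s]]/(u)$. Write $F=\sum u_iP_i$. Differentiating in $x_i$ shows that $P_i$ has image $p_i$ in $N_\nu=\Lambda$. Let
\[
L=\Rt/(u,P)=\Lambda/(p_1,\dots,p_n).
\]
By \cite[Theorem 4]{tate}, a free resolution of $N_\nu$ over $\Rt$ is obtained by adjoining to $\Rt$ exterior variables $e_1,\dots,e_n$ of degree one and a divided power variable $T$ of degree two, with $de_i=u_i$ and $dT=\sum P_ie_i$. This complex is non-zero in every degree $i\ge0$, and its differential vanishes after tensoring with $L$. So $\Tor_i^{\Rt}(N_\nu,L)$ is a non-zero free $L$-module for all $i\ge0$.

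The $B_j$ have finite projective dimension, so for $i\gg0$ the sequences \eqref{seqs} give
\[
\Tor^{\Rt}_i(N_0,L)\cong\Tor^{\Rt}_{i-1}(N_1^\vee,L)\cong\Tor^{\Rt}_i(N_2,L)\cong\Tor^{\Rt}_{i-1}(N_3^\vee,L)\cong\cdots.
\]
This list ends with $N_\nu$ or with $N_\nu^\vee\cong N_\nu$. Thus $\Tor_i^{\Rt}(N_0,L)$ is a non-zero free $L$-module. It is annihilated by $\fA$, because $N_0$ is. Hence $\fA L=0$, which is (2).
\end{proof}

\section{Euler sections}

In this section $X$ is any Euler section of $f$, with $H$ and $p_i$ as in Definition \ref{section}. Let $r$ be the number of non-zero eigenvalues of $H$, counted with multiplicity. Applying the same linear change of coordinates to $x$ and to $s$ preserves \eqref{euler} and the ideal $(p_1,\dots,p_n)$, and replaces $H$ by a conjugate. So we may and do assume
\[
H=\begin{pmatrix}H_1&0\\0&H_0\end{pmatrix},
\]
where $H_1$ is invertible of size $r$ and $H_0$ is nilpotent. Let $\mathcal O=k[[w_1,\dots,w_r]]$, with maximal ideal $\fw$.

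Equation \eqref{euler} says that $f$ equals its own time derivative along every solution of the implicit differential equation $x=X(\dot x)$. The first step is to construct a formal invariant manifold for this equation, by the usual method of undetermined coefficients.

\begin{lem}\label{manifold}
There are $\eta_1,\dots,\eta_{n-r}\in\fw^2$ and a derivation $D=\sum_{j=1}^rv_j\,\partial/\partial w_j$ of $\mathcal O$, with $v\equiv H_1^{-1}w$ modulo $\fw^2$, such that the vector $\xi=(w,\eta)\in\mathcal O^n$ satisfies
\[
\xi=X(D\xi).
\]
\end{lem}

\begin{proof}
We have $D\xi=(v,D\eta)$. We determine the homogeneous components $v^{[d]}$ and $\eta^{[d]}$ by induction on the degree $d$. The equation holds in degree one with $v^{[1]}=H_1^{-1}w$ and $\eta^{[1]}=0$. Let $D_1=\sum v_j^{[1]}\partial/\partial w_j$. In degree $d\ge2$ the equation takes the form
\[
H_1v^{[d]}=\alpha_d,\qquad (1-H_0D_1)\eta^{[d]}=\beta_d,
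\]
where $\alpha_d$ and $\beta_d$ depend only on components of $v$ and $\eta$ of degree less than $d$. The constant matrix $H_0$ is nilpotent and commutes with the entrywise action of $D_1$. Hence $1-H_0D_1$ is bijective on vectors of forms of degree $d$. As $H_1$ is invertible, both equations can be solved.
\end{proof}

\begin{thm}\label{restrict}
Let $\xi$ and $D$ be as in Lemma \ref{manifold}. Put $\sigma=D\xi$ and $g=f(\xi)\in\mathcal O$. Then the following hold:
\begin{enumerate}[\rm(1)]
\item $Dg=g$. In particular $g\in J(g)$.
\item $(\partial_if)(\xi)\in J(g)$ and $p_i(\sigma)\in J(g)$ for all $1\le i\le n$.
\item $\mu(g)=(-1)^r\det(1-H)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $r=0$, then $\xi=\sigma=0$ and $\det(1-H)=1$, and all three assertions are clear. Assume $r\ge1$, and put $q_i=(\partial_if)(\xi)\in\fw$.

(1) Substitute $s=\sigma$ in \eqref{euler}. Since $X(\sigma)=\xi$, we get $g=\sum(D\xi_i)q_i=Dg$.

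(2) By the chain rule, $p_i(\sigma)=q_i-Dq_i$. Differentiating $F(X(s),s)=0$ with respect to $s_j$ gives $(\partial_jf)(X)=\sum_ip_i\,\partial X_i/\partial s_j$. At $s=\sigma$ this reads
\begin{equation}\label{adjoint}
q_j=\sum_{i=1}^n\frac{\partial X_i}{\partial s_j}(\sigma)\,(q_i-Dq_i)\qquad(1\le j\le n).
\end{equation}
Let $\fq$ be the ideal of $\mathcal O$ generated by all $D^aq_i$ with $a\ge0$ and $1\le i\le n$. Then $D\fq\subseteq\fq$, and $\fq\subseteq\fw$ because $D\mathcal O\subseteq\fw$. The map $S\to\mathcal O$, $x\mapsto\xi$, is surjective and sends $J(f)$ into $\fq$, so $\fq$ is $\fw$-primary.

The derivation $D$ induces a linear operator on the vector space $U=\fq/\fw\fq$. Let $q'=(q_1,\dots,q_r)$ and $q''=(q_{r+1},\dots,q_n)$, viewed as columns, and denote classes in $U$ by a bar. Then \eqref{adjoint} becomes
\[
\bar q'=H_1^{\mathsf T}(1-D)\bar q',\qquad \bar q''=H_0^{\mathsf T}(1-D)\bar q''.
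\]
The operator $H_0^{\mathsf T}(1-D)$ on $U^{n-r}$ is nilpotent, so $\bar q''=0$. The first equation gives
\begin{equation}\label{Dq}
D\bar q'=\big(1-(H_1^{\mathsf T})^{-1}\big)\bar q'.
\end{equation}
Thus the span of $\bar q_1,\dots,\bar q_r$ is stable under $D$ and contains every $\bar q_i$, so it is all of $U$. For $j\le r$ we have
\[
\frac{\partial g}{\partial w_j}=q_j+\sum_{i=1}^{n-r}q_{r+i}\frac{\partial\eta_i}{\partial w_j}\equiv q_j\pmod{\fw\fq}.
\]
By Nakayama's lemma, $\fq=(q_1,\dots,q_r)=J(g)$. Since $q_i$ and $q_i-Dq_i$ lie in $\fq$, this proves (2).

(3) We have just seen that $q'$ is a system of parameters generating $J(g)$. By \eqref{Dq}, we can write $Dq'=Mq'$ with $M(0)=1-(H_1^{\mathsf T})^{-1}$. Also $v=Aw$ with $A(0)=H_1^{-1}$. Lemma \ref{mu} yields
\[
\mu(g)=\det(H_1)\det(1-H_1^{-1})=(-1)^r\det(1-H_1).
\]
Finally $\det(1-H_0)=1$, as $H_0$ is nilpotent.
\end{proof}

\section{The linkage class of the maximal ideal}

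We need one more lemma, which will be used to construct links.

\begin{lem}\label{flag}
Let $r\geq 1$, let $b_1,\dots,b_r$ be a system of parameters of $\mathcal O=k[[w_1,\dots,w_r]]$, and assume that $g=\sum w_ib_i$ is non-zero. Then there is $A\in GL_r(k)$ such that, after replacing $w$ by $Aw$ and $b$ by $(A^{\mathsf T})^{-1}b$, the sequence
\[
b_1,\dots,b_j,w_{j+1},\dots,w_r
\]
is a system of parameters for every $0\le j\le r$. The replacement preserves the identity $g=\sum w_ib_i$ and the ideal $(b)$.
\end{lem}

\begin{proof}
The last sentence is clear, and so is the case $r=1$. Let $r\ge2$, and first make the replacement with a general $A$. Then $b_1,\dots,b_{r-1}$ are general linear combinations of generators of a $(w)$-primary ideal, so they form a system of parameters of $\mathcal O/(g)$. Moreover $w_r$ does not divide $g$, since only finitely many linear forms do so up to scalars. From
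\[
(g,b_1,\dots,b_{r-1})\subseteq(w_r,b_1,\dots,b_{r-1})
\]
we see that $b_1,\dots,b_{r-1}$ is a system of parameters of $\mathcal O/(w_r)$. The image of $g$ in this ring is $\sum_{i<r}w_ib_i\ne0$. By induction, a further replacement involving only the first $r-1$ indices gives the assertion for all $j\le r-1$. For $j=r$ it holds by hypothesis.
\end{proof}

Now we can prove Theorem \ref{thm2}.

\begin{thm}\label{class}
Let $\fa$ be an ideal of $R$ with $\fj\subseteq\fa\subseteq\m$. Then the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\fa$ is in the linkage class of $\m$.
\item There are coordinates $w_1,\dots,w_r,y_1,\dots,y_{n-r}$ of $S$, with $0\le r\le n$, such that $g=f(w,0)$ belongs to $J(g)$ and $\fa=J(g)R+(y)R$.
\item The ideals $\fa$ and $\m$ are joined by a chain of at most $n$ links.
\end{enumerate}
In the situation of {\rm(2)}, the preimage of $\fa$ in $S$ is $J(g)S+(y)$, and $R/\fa\cong k[[w]]/J(g)$.
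\end{thm}

\begin{proof}
The last assertion holds because $f\equiv g$ modulo $(y)$ and $g\in J(g)$.

$(1)\implies(2)$: Take a chain of $\nu$ links from $\fa$ to $\m$, and let $\fA$ and $X$ be as in Proposition \ref{chain}. Apply Section 4 to $X$, and let $\pi:S\to\mathcal O$ be the surjection $x\mapsto\xi$. The elements
\[
w_i=x_i\quad(i\le r),\qquad y_j=x_{r+j}-\eta_j(x_1,\dots,x_r)\quad(j\le n-r)
\]
are coordinates of $S$, and $\pi$ is reduction modulo $(y)$. So $\pi(f)=g=f(w,0)$, and $g\in J(g)$ by Theorem \ref{restrict}(1).

Let $a\in\fA$. Substituting $s=\sigma$ in Proposition \ref{chain}(2), and using Theorem \ref{restrict}(2), we obtain
\[
\pi(a)=a(X(\sigma))\in\big(p_1(\sigma),\dots,p_n(\sigma)\big)\subseteq J(g).
\]
Hence $\pi$ induces a surjection $R/\fa\to\mathcal O/J(g)$. On the other hand, Proposition \ref{chain}(1) and Theorem \ref{restrict}(3) give
\begin{equation}\label{lengths}
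\ell(R/\fa)=(-1)^\nu\det(1-H)=(-1)^{\nu+r}\mu(g).
\end{equation}
Both $\ell(R/\fa)$ and $\mu(g)$ are positive, so they are equal. Therefore the surjection is an isomorphism, which means $\fA=J(g)S+(y)$.

$(2)\implies(3)$: If $r=0$, then $\fa=\m$. Let $r\ge1$. We have $g\in(w)^2$ and $\mu(g)=\ell(R/\fa)<\infty$; in particular $g\neq0$. By \ref{saito}, after a change of the coordinates $w$ we can write $g=\sum w_ib_i$, where $b_1,\dots,b_r$ generate $J(g)$. Make the replacement of Lemma \ref{flag}, and put
\[
\fa_j=(b_1,\dots,b_j,w_{j+1},\dots,w_r,y)R\qquad(0\le j\le r).
\]
Then $\fa_0=\m$ and $\fa_r=\fa$. Fix $1\le j\le r$, and let $\fc$ be the ideal of $S$ generated by the $n-1$ elements $b_1,\dots,b_{j-1},w_{j+1},\dots,w_r,y$. The ring $S/\fc$ is Cohen--Macaulay of dimension one, and both $w_j$ and $b_j$ are non-zero-divisors on it. Moreover $f\equiv w_jb_j$ modulo $\fc$. So $\fc R$ is a parameter ideal of $R$, and in
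\[
R/\fc R=(S/\fc)/(w_jb_j)
\]
the ideals $(w_j)$ and $(b_j)$ are each other's annihilators. Thus $\fa_{j-1}$ and $\fa_j$ are directly linked, and we have a chain of $r$ links.

$(3)\implies(1)$: This is clear.
\end{proof}

Taking $\fa=\fj$, we arrive at Theorem \ref{thm1}.

\begin{thm}\label{qh}
The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $f$ is quasi-homogeneous.
\item $\fj$ is in the linkage class of $\m$.
\item The ideals $\fj$ and $\m$ are joined by a chain of at most $n$ links.
\end{enumerate}
If moreover $f\in\n^3$, then the number of links in any chain from $\fj$ to $\m$ is congruent to $n$ modulo $2$.
\end{thm}

\begin{proof}
If (1) holds, then $f\in J(f)$, so $\fj$ satisfies Theorem \ref{class}(2) with $r=n$. This gives (3), and (3) implies (2). If (2) holds, then by Theorem \ref{class} we have $(f)+J(f)=J(g)S+(y)$. This ideal is generated by $n$ elements, so (1) follows from Lemma \ref{ngen}.

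Now let $f\in\n^3$, and run the proof of Theorem \ref{class} on a chain of $\nu$ links. The ring $R/\fj\cong k[[w_1,\dots,w_r]]/J(g)$ has embedding dimension $n$, so $r=n$. By \eqref{lengths}, $\nu+n$ is even.
\end{proof}

\section{Some applications}

Theorem \ref{class} detects quasi-homogeneity even when the Jacobian ideal is replaced by a larger one.

\begin{cor}\label{square}
Let $\fa$ be an ideal with $\fj\subseteq\fa\subseteq\m^2$. Then $\fa$ is in the linkage class of $\m$ if and only if $f$ is quasi-homogeneous and $\fa=\fj$.
\end{cor}

\begin{proof}
The ring $R/\fa$ has embedding dimension $n$. So in Theorem \ref{class}(2) we must have $r=n$, and that condition says $f\in J(f)$ and $\fa=\fj$.
\end{proof}

The hypothesis $\fa\subseteq\m^2$ cannot be removed, and singular linear parts do occur.

\begin{ex}
Let $f=x_1^a+x_1x_2^2$ with $a\ge3$, and let $\fa=(x_1^{a-1},x_2)R$. This ideal strictly contains $\fj$, and it is directly linked to $\m$ by $x_2$. Modulo $x_2$ we have $F=x_1^{a-1}(x_1-as_1)$. So Proposition \ref{chain} produces the Euler section $X=(as_1,0)$. Here $r=1$, $g=w^a$, and $\ell(R/\fa)=a-1=-\det(1-H)$.
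\end{ex}

The same method excludes the linkage class of a parameter ideal altogether.

\begin{cor}\label{licci}
No ideal $\fa$ with $\fj\subseteq\fa\subseteq\m$ is in the linkage class of a parameter ideal of $R$. Consequently, if $f$ is not quasi-homogeneous, then $\fj$, $\m$ and any parameter ideal lie in three different linkage classes.
\end{cor}

\begin{proof}
Suppose that $\fa=\fa_0,\dots,\fa_\nu=(y)$ is a chain of links ending in a parameter ideal. Lift it as in the proof of Proposition \ref{chain}, and choose preimages $\tilde y$ of $y$ in $\tilde\fa_\nu$. The surjection $\Rt/(\tilde y)\to N_\nu$ is an isomorphism, as both sides are free of the same rank over $\Lambda$. So $c(N_\nu,\mathbf e_\nu)=0$ by Lemma \ref{vanish}. Then \eqref{sign} gives $\ell(R/\fa)=0$, which is absurd. The second assertion follows from the first and Theorem \ref{qh}.
\end{proof}

\begin{cor}
Let $e$ be the multiplicity of $R$, and let $2\le t\le e-1$. Then $\m^t$ is in the linkage class neither of $\m$ nor of a parameter ideal.
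\end{cor}

\begin{proof}
We have $\fj\subseteq\m^{e-1}\subseteq\m^t$. The preimage of $\m^t$ in $S$ is $\n^t$, which needs more than $n$ generators. Now apply Theorem \ref{class} and Corollary \ref{licci}.
\end{proof}

\begin{rem}
Linkage enters the proof of Theorem \ref{qh}, $(2)\implies(1)$, only through Proposition \ref{chain}. So Martsinkovsky's conjecture for hypersurfaces would follow if an isomorphism between high syzygies of $R/\fj$ and $k$ always gave an Euler section with the two properties listed there, the first up to sign. Such an isomorphism yields a deformation over $\Rt$ of a high syzygy of $k$. We have not been able to show that this deformation comes from a deformation of $k$ itself.
\end{rem}

\end{document}
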